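\documentclass{amsart}

\usepackage{latexsym,amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\rk}{{\bf r}}
\newcommand{\C}{{\bf C}}

\title{Hermitian rank grows with the rank of the multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Angelo and Lebl proved that a nonzero multiple $Q\|z\|^{2d}$ in $n$ variables has rank at least $\binom{n+d-1}{d}$. We give a lower bound that grows with the rank of $Q$. We find the exact minimum over all $Q$ of rank at least $\kappa$ when $\kappa=2$, when $d=1$ and $\kappa\le n$, and when $n\ge 3\kappa d$. We also show that the least rank of a squared norm $Q\|z\|^{2d}$, for $Q$ not a squared norm, is asymptotic to $\frac32 n^{2/3}\binom{n+d-1}{d}$. The optimal threshold in Ebenfelt's weak SOS conjecture is therefore asymptotic to $\frac32 n^{5/3}$. The known lower bound has order $n^{3/2}$.

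\medskip

\noindent
{\bf AMS Classification Numbers}: 12D15, 14N07, 15B57, 32V15.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Artin [A], a non-negative polynomial in $n$ real variables is a sum of squares of rational functions. Pfister [Pf] showed that $2^n$ squares are enough. D'Angelo and Lebl [DL] found that no such bound exists for Hermitian sums of squares, because multiplication cannot lower the rank of a power of the Euclidean norm. Here we ask how much multiplication must raise that rank.

The {\it rank} $\rk(R)$ of a polynomial or convergent series $R=\sum c_{\alpha\beta}z^\alpha\overline z^\beta$ is the rank of the matrix $(c_{\alpha\beta})$. We do not require $R$ to be real-valued. We call $R$ a {\it squared norm} if $R=\|p\|^2$ for a holomorphic polynomial map $p$. Let $N(n,d)$ be the number of monomials of degree $d$ in $n$ variables. Thus $N(n,d)=\binom{n+d-1}{d}$ for $n\ge1$ and $d\ge0$, $N(0,0)=1$, and $N(n,d)=0$ otherwise. Exponents called $d$ are always positive integers.

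The theorem of [DL] says that every nonzero $Q$ on $\C^n$ satisfies
$$ \rk(Q\|z\|^{2d})\ge N(n,d). \eqno(1) $$
The case $d=1$ is Huang's lemma [H]. Al Helal and Lebl [AL] extended (1) from $\|z\|^2$ to every polynomial of bidegree at most $(1,1)$. These bounds take no account of $Q$. The following special case of our results shows what is gained by doing so.

\begin{corollary}
Let $d\ge2$ and let $Q$ be a nonzero polynomial on $\C^3$. If $\rk(Q)=1$, then $Q(1+\|z\|^2)^d$ has rank $\binom{d+3}{3}$. Otherwise its rank is at least $\binom{d+3}{3}+d+2$, and this value occurs.
\end{corollary}

The corollary is the case $n=4$ of Theorem 1.2(b). We first state a bound with no restriction on the parameters.

\begin{theorem}
Let $P(z,\overline z)$ be a polynomial of bidegree at most $(1,1)$ and of rank $n$. Let $Q$ be a polynomial, or a real-analytic function near a zero of $P$. If $\rk(Q)\ge\kappa$, then
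$$ \rk(QP^d)\ge N(n,d)+N(n-2,d)+\dots+N(n-2\kappa+2,d). \eqno(2) $$
\end{theorem}

The first term of (2) is the bound of [DL] and [AL]. For $d=1$ and $n\ge3$, Xiao [X] proved that equality in (1) forces $\rk(Q)=1$. Also for $d=1$, Gao and Ng [GN] found about $\sqrt n$ gaps among the possible ranks, ending at the numbers $\kappa n-\kappa(\kappa-1)$. These numbers are the values of (2) for $d=1$. The bound (2) keeps growing until $\kappa$ reaches $n/2$.

We next ask for the optimal bound. Let $m(n,d,\kappa)$ be the least rank of $Q\|z\|^{2d}$ over polynomials $Q$ on $\C^n$ with $\rk(Q)\ge\kappa$. Put
$$ \rho(n,d,\kappa)=\sum_{k=1}^{\kappa}\sum_{j\ge0}\frac{N(k,j)N(k-1,j)}{j+1}\,N(n-2k+2,d-2j). \eqno(3) $$
The terms with $j=0$ add up to the right side of (2).

\begin{theorem}
The following formulas hold. In each case the value given is also a lower bound for $\rk(QP^d)$ for all $P$ and $Q$ as in Theorem 1.1.

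{\rm (a)} If $\kappa\le n$, then $m(n,1,\kappa)$ equals the right side of {\rm (2)}.

{\rm (b)} If $n\ge3$, then
$$ m(n,d,2)=N(n,d)+\min\Big\{N(n-2,d+1),\ \sum_{j\ge0}N(n-2,d-2j)\Big\}. \eqno(4) $$

{\rm (c)} If $n\ge3\kappa d$, then $m(n,d,\kappa)=\rho(n,d,\kappa)$.
\end{theorem}

Since $\rk(QP^d)\le\rk(Q)N(n,d)$, no multiple of $\|z\|^{2d}$ has rank strictly between $(\kappa-1)N(n,d)$ and $m(n,d,\kappa)$. In particular (4) is the second smallest rank of a nonzero multiple.

Finally we return to sums of squares. Let $T(n,d)$ be the least rank of $Q\|z\|^{2d}$ over polynomials $Q$ on $\C^n$ such that $Q\|z\|^{2d}$ is a squared norm but $Q$ is not. Below this threshold $Q$ must be a squared norm, and the ranks are governed by Macaulay's estimate; see [GH]. Ebenfelt's weak SOS conjecture [E] asserts, for $n\ge3$, that
$$ T(n,1)\ge kn-\binom k2-1,\qquad\text{where }\binom k2<n\le\binom{k+1}2. $$
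Wang, Yue and Zhou [WYZ] recently proved it. Their bound is asymptotic to $\sqrt2\,n^{3/2}$. We find the true exponent and the true constant, for every $d$.

\begin{theorem}
For fixed $d$ and $n\to\infty$,
$$ T(n,d)=\Big(\frac32+O(n^{-1/9})\Big)\,n^{2/3}\,N(n,d). \eqno(5) $$
In particular $T(n,1)\sim\frac32 n^{5/3}$.
\end{theorem}

Theorem 1.3 is asymptotic and does not replace [WYZ] for small $n$. We do not determine $T(n,d)$ exactly, nor $m(n,d,\kappa)$ outside the ranges in Theorem 1.2.

The main tool is a Gaussian elimination step for $Q$ that splits $N(n,d)$ off the rank of $QP^d$ at the cost of two variables. The idea of moving to a smooth zero of $P$ where $Q\ne0$ appears in [AL]. Restriction to a pair of orthogonal subspaces is used in [GN] and [WYZ]. The lower bound in Theorem 1.3 also uses the idea behind Terracini's lemma on secant varieties; see [Z].

\section{Proof of Theorem 1.1}

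We polarize, replacing $\overline z$ by an independent variable $w$. For a function $F$ on a product $X\times Y$, let $\rk(F)$ be the dimension of the span of the functions $F(\cdot,w)$. Equivalently, it is the supremum of the sizes of the invertible matrices $(F(z_i,w_j))$. Hence the rank is symmetric in $z$ and $w$. It cannot increase under a substitution $F(\alpha(z),\beta(w))$ or under a pointwise limit. If $F$ is holomorphic and $X,Y$ are connected, then $\rk(F)$ is the rank of the matrix of Taylor coefficients at any point. It is then unchanged if we shrink $X$ and $Y$, or multiply $F$ by a nonzero product $g(z)h(w)$.

By a {\it pair} $(P,Q)$ we mean the following data. The sets $X$ and $Y$ are convex open subsets of complex affine spaces, and $Q$ is holomorphic on $X\times Y$. The function $P$ is affine in $z$ and in $w$ separately, and has a zero in $X\times Y$. Apart from the trivial case of constant $P$, the hypotheses of Theorem 1.1 provide a pair. Restricting $z$ or $w$ to a hyperplane lowers $\rk(P)$ by at most one. In proving lower bounds we always assume that $\rk(QP^d)$ is finite.

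For $b\in Y$, expand $F=QP^d$ in powers of $w-b$. Let $J_b(F)$ be the span of the coefficients of order at most $d$. It is a subspace of the span of the $F(\cdot,w)$.

\begin{proposition}
Let $(P,Q)$ be a pair with $\rk(P)=n$. If $P(a,b)=0$ and $Q(a,b)\ne0$, then $\dim J_b(QP^d)\ge N(n,d)$.
\end{proposition}

\begin{proof}
Take $b=0$ and write $P=\ell_0(z)+\sum\ell_i(z)w_i$. The affine functions $\ell_i$, $i\ge0$, span a space of dimension $n$. Note that the monomials of a fixed degree in linearly independent affine functions are linearly independent.

If $\ell_0=0$, we may assume that $\ell_1,\dots,\ell_n$ are independent. The coefficients of order $d$ include nonzero constant multiples of $Q(z,0)\ell^\beta$ for $|\beta|=d$, and we are done.

Otherwise we may assume that $\ell_0,\dots,\ell_{n-1}$ are independent, and we set $w_i=0$ for $i\ge n$. For $|\beta|=k\le d$, the coefficient of $w^\beta$ has the form
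$$ \ell_0^{\,d-k}\big(c_\beta Q(z,0)\ell^\beta+\ell_0h_\beta\big), $$
where $c_\beta\ne0$ and $h_\beta$ is holomorphic. The hyperplane $\ell_0=0$ contains $a$. On it $Q(z,0)$ is not identically zero and $\ell_1,\dots,\ell_{n-1}$ remain independent. Comparing orders of vanishing along this hyperplane shows that the coefficients are independent. Their number is $\sum_{k\le d}N(n-1,k)=N(n,d)$.
\end{proof}

The next result is the elimination step. We use it with $k=1$ in this section, and also with $k=2$ in the next.

\begin{proposition}
Let $(P,Q)$ be a pair with $\rk(P)\ge n$. Let $a_1,\dots,a_k\in X$ and $b_1,\dots,b_k\in Y$ satisfy $P(a_i,b_j)=0$ for all $i,j$. Assume that $M=(Q(a_i,b_j))$ is invertible, and that $P(a_i,\cdot)=c_iP(a_1,\cdot)$ with $c_i\ne0$ and $c_1=1$. Put
$$ X'=\{z\in X: P(z,b_j)=0\text{ for all }j\},\qquad Y'=\{w\in Y:P(a_1,w)=0\}. $$
On $X'\times Y'$ let $P'$ be the restriction of $P$, and let
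$$ Q'(z,w)=Q(z,w)-\sum_{i,j}Q(z,b_j)(M^{-1})_{ji}Q(a_i,w). \eqno(6) $$
Then $(P',Q')$ is a pair, $\rk(Q')=\rk(Q|_{X'\times Y'})-k$, and
$$ \rk(QP^d)\ge\sum_{j=0}^{k-1}N(n-j,d)+\rk(Q'P'^d). \eqno(7) $$
\end{proposition}

\begin{proof}
We have $a_i\in X'$ and $b_j\in Y'$, and (6) is a Schur complement. The first two assertions follow. Put $F=QP^d$, let $W$ be the span of the $F(\cdot,w)$, and let $J=\sum_jJ_{b_j}(F)$. Since $P$ is affine in $z$,
$$ P(a_i+c_i\zeta,w)=c_iP(a_1+\zeta,w). \eqno(8) $$

We first estimate $\dim J$. For small $\zeta$ the matrix $M(\zeta)=(Q(a_i+c_i\zeta,b_j))$ is invertible. For $h\in W$ define
$$ (\pi_jh)(\zeta)=\sum_i(M(\zeta)^{-1})_{ji}\,c_i^{-d}\,h(a_i+c_i\zeta), $$
where $\zeta$ is restricted by $P(a_1+\zeta,b_l)=0$ for $l<j$. By (8), $\pi_j$ sends $F(\cdot,w)$ to $Q_j(\zeta,w)P(a_1+\zeta,w)^d$, where $Q_j(\zeta,b_l)=\delta_{jl}$. For $l<j$ this function vanishes to order $d+1$ at $w=b_l$, so $\pi_j$ annihilates $J_{b_l}(F)$. By Proposition 2.1, the image of $J_{b_j}(F)$ has dimension at least $N(n-j+1,d)$. Hence $\dim J$ is at least the sum in (7).

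We now restrict all functions of $z$ to $X'$. Let $S$ be the span of the $P(\cdot,w)^d$, $w\in Y$, and put $E=\sum_jQ(\cdot,b_j)S$. For $z\in X'$ the function $P(z,w)$ is linear in $w-b_j$. Therefore $J$ restricts into $E$. For $w\in Y'$, the function $F(\cdot,w)$ is congruent modulo $E$ to $(Q'P'^d)(\cdot,w)$. Let $W'$ be the span of the latter functions. It remains to show that $W'\cap E=0$, for then $\dim W/J\ge\dim W'$.

Both $Q'(\cdot,w)$ and $P'(\cdot,w)$ vanish at each $a_i$. Thus elements of $W'$ vanish to order $d+1$ at each $a_i$. Suppose that $\sum_jQ(\cdot,b_j)p_j$ does so, with $p_j\in S$. By (8),
$$ \sum_jQ(a_i+c_i\zeta,b_j)\,p_j(a_1+\zeta)=O(|\zeta|^{d+1}) $$
for each $i$. Inverting $M(\zeta)$ gives $p_j(a_1+\zeta)=O(|\zeta|^{d+1})$. Since $p_j$ has degree at most $d$, it is zero.
\end{proof}

To choose the points we use a normal form. For $z=(u,x)$ and $w=(v,y)$ in $\C\times\C^{n-2}$, put
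$$ P_n(z,w)=u+v+x\cdot y. \eqno(9) $$

\begin{proposition}
Let $(P,Q)$ be a pair with $\rk(P)=n\ge2$ and $\rk(Q)\ge\kappa$. There are holomorphic maps $\alpha,\beta$ from polydiscs about $0$ in $\C^{n-1}$ into $X,Y$ such that $Q(\alpha(z),\beta(w))$ has rank at least $\kappa$ and
$$ P(\alpha(z),\beta(w))=g(z)h(w)P_n(z,w), $$
where $g$ and $h$ have no zeros.
\end{proposition}

\begin{proof}
Write $P=\ell(z)\cdot m(w)$, where $\ell$ and $m$ each have $n$ independent affine components. Let $(a,b)$ be a zero. If $\ell(a)=m(b)=0$, move $b$. We may thus assume that one of the two vectors, say $m(b)$, is nonzero. If $\ell(a)=0$, the set $\ell=0$ has codimension $n\ge2$, and we move $a$ off it inside the hyperplane $P(\cdot,b)=0$. Now both vectors are nonzero.

After dual linear changes of $\ell$ and $m$, the vectors $\ell(a)$ and $m(b)$ are the first and last standard basis vectors. Then $P=\ell_1m_nP_n$, where $u=\ell_n/\ell_1$, $v=m_1/m_n$, and $x,y$ consist of the remaining quotients $\ell_i/\ell_1$ and $m_i/m_n$. Extend $z=(u,x)$ and $w=(v,y)$ to local coordinates $(z,t)$ and $(w,\tau)$ on small polydiscs.

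Choose $\kappa$ points $(z_i,t_i)$ and $\kappa$ points $(w_j,\tau_j)$ at which the matrix of values of $Q$ is invertible, with the $z_i$ distinct and the $w_j$ distinct. The determinant is holomorphic in the $t_i$ and $\tau_j$, so we may take these arbitrarily small. By interpolation there are polynomial graphs $t=t(z)$ and $\tau=\tau(w)$ through these points that stay inside the polydiscs. They define $\alpha$ and $\beta$.
\end{proof}

\begin{proposition}
Let $P=P_n$ on polydiscs about $0$. Assume that $Q$ does not vanish identically on the zero set of $P$, and that $\rk(Q)\ge\kappa$, where $1\le\kappa\le\lceil n/2\rceil$. Then $P$ has a zero $(a,b)$ such that $Q(a,b)\ne0$ and $Q$ has rank at least $\kappa$ on
$$ X'\times Y'=\{P(\cdot,b)=0\}\times\{P(a,\cdot)=0\}. $$
The restriction of $P$ to $X'\times Y'$ has rank $n-2$.
\end{proposition}

\begin{proof}
If $(u_0,x_0;v_0,y_0)$ is a zero of $P$, the substitution
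$$ (u,x;v,y)\mapsto(u+u_0-x\cdot y_0,\ x+x_0;\ v+v_0-x_0\cdot y,\ y+y_0) $$
preserves $P$ and takes the origin to that zero. At the origin the restriction of $P$ is $x\cdot y$, which proves the last statement. By such a substitution and by shrinking, we may also assume that $Q$ has no zeros. The case $\kappa=1$ is then clear.

Suppose that $\kappa\le n-2$. Consider the points
$$ a=(-x_0\cdot y_0,x_0),\quad b=(0,y_0),\quad z_i=(-x_i\cdot y_0,x_i),\quad w_j=(x_0\cdot(y_0-y_j),y_j), $$
for $1\le i,j\le\kappa$. They satisfy $P(a,b)=P(z_i,b)=P(a,w_j)=0$. The map from the parameters to $(z_1,\dots,z_\kappa,w_1,\dots,w_\kappa)$ is a submersion wherever $x_0=y_0=0$, the vectors $x_1,\dots,x_\kappa$ are independent, and the vectors $y_1,\dots,y_\kappa$ are independent. Its image therefore contains an open set, on which $\det(Q(z_i,w_j))$ cannot vanish identically.

The only remaining case is $n=3$, $\kappa=2$. Suppose that $Q$ has rank one on every $X'\times Y'$, and put $\phi=\log Q$. Fix $(z,w)$ near $0$ with $P(z,w)\ne0$. Let $(x_0,y_0)$ be a small point of the irreducible conic
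$$ x_0y_0-xy_0-yx_0-(u+v)=0. \eqno(10) $$
Then $a=(-v-x_0y,x_0)$ and $b=(-u-xy_0,y_0)$ satisfy $P(a,b)=P(z,b)=P(a,w)=0$. The mixed derivative of $\phi$ along $X'\times Y'$ vanishes, so
$$ x_0y_0\phi_{uv}-y_0\phi_{uy}-x_0\phi_{xv}+\phi_{xy}=0. $$
As a polynomial in $(x_0,y_0)$, the left side must be a constant multiple of that of (10). With $\psi=\phi_{uv}$ we get
$$ \phi_{uy}=x\psi,\qquad\phi_{xv}=y\psi,\qquad\phi_{xy}=-(u+v)\psi. $$
Computing $\phi_{uxv}$ in two ways gives $\psi_x=y\psi_u$. Computing $\phi_{uxy}$ in two ways then gives $2\psi+P\psi_u=0$. Thus $P^2\psi$ is independent of $u$, and it vanishes where $P=0$. Hence $\psi=0$. All four mixed derivatives of $\phi$ vanish, so $\rk(Q)=1$, a contradiction.
\end{proof}

The following result contains Theorem 1.1. Its second part is needed for Theorem 1.2.

\begin{theorem}
Let $(P,Q)$ be a pair with $\rk(P)=n$ and $\rk(Q)\ge\kappa$. Then {\rm (2)} holds. If $2\kappa\le n$, then moreover one of the following is true.

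{\rm (A)} There are points $a_1,\dots,a_\kappa$ and $b_1,\dots,b_\kappa$ with $P(a_i,b_j)=0$ for all $i,j$ and $\det(Q(a_i,b_j))\ne0$.

{\rm (B)} For some $k$ with $0\le k<\kappa$,
$$ \rk(QP^d)\ge\sum_{j=0}^{k-1}N(n-2j,d)+N(n-2k,d+1). \eqno(11) $$
\end{theorem}

\begin{proof}
We use induction on $\kappa$. The cases $\kappa=0$ and $n\le1$ are trivial. Since the later terms of (2) vanish, we may assume $\kappa\le\lceil n/2\rceil$. By Proposition 2.3 we may assume $P=P_n$.

Suppose that $Q$ vanishes on the zero set of $P$. Near $0$ write $Q=P^eQ_1$, where $e\ge1$ and $Q_1$ does not vanish identically on that set. Proposition 2.1 gives
$$ \rk(QP^d)\ge N(n,d+e)\ge N(n,d+1)=\sum_{i\ge0}N(n-i,d). $$
Both (2) and (B), with $k=0$, follow.

Otherwise take $(a,b)$ from Proposition 2.4 and apply Proposition 2.2 with $k=1$. We get a pair with $\rk(P')=n-2$, $\rk(Q')\ge\kappa-1$, and
$$ \rk(QP^d)\ge N(n,d)+\rk(Q'P'^d). $$
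Thus (2) for $(P',Q')$ implies (2) for $(P,Q)$, and likewise for (B). If (A) holds for $(P',Q')$ with $\kappa-1$ points on each side, adjoin $a$ and $b$. The function $P$ still vanishes at all the pairs of points. The determinant for $Q$ is $Q(a,b)$ times the determinant for $Q'$.
\end{proof}

\section{Proof of Theorem 1.2}

We begin with the extremal examples. For $2\kappa\le n$ write $z=(x,y,z'')$ and $w=(\xi,\eta,w'')$, where now $x,y,\xi,\eta\in\C^\kappa$. Put
$$ \gamma_j(k)=\frac{N(k,j)N(k-1,j)}{j+1},\qquad \delta_k(n,e)=\sum_{j\ge0}\gamma_j(k)N(n-2k+2,e-2j). $$
Thus $\rho(n,d,\kappa)=\sum_{k=1}^\kappa\delta_k(n,d)$.

Let $SL_2$ act on the polynomials in $k$ vectors $(x_i,y_i)$. The dimension of the invariants of degree $2j$ is the difference of the dimensions of the spaces of weights $0$ and $2$. It equals
$$ N(k,j)^2-N(k,j+1)N(k,j-1)=\gamma_j(k). $$
By the first fundamental theorem of invariant theory [W], the $\binom k2$ determinants $x_iy_l-x_ly_i$ generate the invariants.

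\begin{proposition}
If $2\kappa\le n$, then $(x\cdot\eta)(z\cdot w)^d$ has rank $\rho(n,d,\kappa)$.
\end{proposition}

\begin{proof}
Put $D_k=\sum_{i\le k}x_i\,\partial/\partial y_i$. The function in question is $D_\kappa(z\cdot w)^{d+1}/(d+1)$. Its rank is therefore the rank of $D_\kappa$ on forms of degree $d+1$.

In the polynomials in $k$ vectors, let $K_k(t)$ count the irreducible $SL_2$-summands by degree, and put $I_k(t)=\sum\gamma_j(k)t^{2j}$. Since $D_k$ is the raising operator, its kernel in all $n$ variables has Hilbert series $K_k(t)/(1-t)^{n-2k}$. The forms of degree $b$ in the last vector make up the irreducible module $V_b$. By the Clebsch--Gordan formula, $V_a\otimes V_b$ has $\min(a,b)+1$ summands. One of them is trivial if $a=b$, and none is otherwise. The identity
$$ \sum_b(\min(a,b)+1)t^b=\frac{1-t^{a+1}}{(1-t)^2} $$
now gives $(1-t)^2K_k=K_{k-1}-tI_k$. Hence, in degree $d+1$, the rank of $D_k$ exceeds that of $D_{k-1}$ by the coefficient of $t^d$ in $I_k(t)/(1-t)^{n-2k+2}$. That coefficient is $\delta_k(n,d)$.
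\end{proof}

This example shows that the value in (c) is attained, and also the value in (a) when $2\kappa\le n$. For $n/2<\kappa\le n$, split the variables into groups $z'$ and $z''$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Then $Q=\|z'\|^2-\|z''\|^2$ has rank $n$, and $Q\|z\|^2$ has rank $\lfloor(n+1)^2/4\rfloor$, which is the right side of (2). With Theorem 1.1 this proves (a).

For (b) consider
$$ Q=d|z_1|^2-|z_2|^2-\dots-|z_n|^2\qquad\text{and}\qquad Q=|z_1|^2-|z_2|^2. $$
For $|\alpha|=d+1$, the coefficient of $|z^\alpha|^2$ in $Q\|z\|^{2d}$ is a positive multiple of $\alpha_1-1$ in the first case and of $\alpha_1-\alpha_2$ in the second. Counting the nonzero coefficients gives the two values in (4).

We turn to the lower bounds. The first step reduces alternative (A) to a model.

\begin{proposition}
Let $(P,Q)$ be a pair with $\rk(P)=n\ge2\kappa$ and $\rk(Q)\ge\kappa\ge2$. Then either {\rm (B)} holds, or $\rk(QP^d)$ is at least the rank of a function
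$$ Q_0(x,\eta)\,(x\cdot\xi+y\cdot\eta+z''\cdot w'')^d. \eqno(12) $$
Here $Q_0$ is holomorphic of rank at least $\kappa$. The variables $x$ and $\eta$ range over convex open subsets of the hyperplanes $x_1=1$ and $\eta_1=1$ in $\C^\kappa$, and the other variables are unrestricted.
\end{proposition}

\begin{proof}
We may assume that $P=P_n$ and that (A) holds. Regard $X$ and $Y$ as lying in hyperplanes $z_0=1$ and $w_0=1$ of $\C^n$. Then $P$ extends to a nondegenerate bilinear form. Extend $Q$ to the cones over $X$ and $Y$, homogeneous of degree zero in each variable. The ranks do not change.

Since $2\kappa\le n$, the $a_i$ and $b_j$ lie in $\kappa$-dimensional subspaces $A$ and $B$ with $P=0$ on $A\times B$. Choose linear coordinates in which $P=z\cdot w$, $A=\{y=z''=0\}$ and $B=\{\xi=w''=0\}$. We may arrange that $x_1=z_0$ on $A$ and $\eta_1=w_0$ on $B$. The substitution
$$ (x,y,z'';\xi,\eta,w'')\mapsto(x,\epsilon^2y,\epsilon z'';\epsilon^2\xi,\eta,\epsilon w'') $$
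multiplies $P$ by $\epsilon^2$. Divide $QP^d$ by $\epsilon^{2d}$ and let $\epsilon\to0$. The limit is (12), with $Q_0=Q|_{A\times B}$.
\end{proof}

\begin{proposition}
If $\kappa=2$, then {\rm (12)} has rank at least $\rho(n,d,2)$.
\end{proposition}

\begin{proof}
Write $x=(1,s)$ and $\eta=(1,t)$, and expand the power in (12). Each term is homogeneous in $y$ and in $z''$, and also in $\xi$ and in $w''$. Either pair of degrees determines the term. The coefficient matrix is therefore block diagonal, and its rank is
$$ \sum_{p,q}r_{pq}\,N(n-4,d-p-q),\qquad r_{pq}=\rk\big(Q_0\,(x\cdot\xi)^p(y\cdot\eta)^q\big). $$
For $Q_0=x\cdot\eta$, counting monomials in $z$ and in $w$ shows that $r_{pq}$ is at most the smaller of $(p+1)(q+2)$ and $(p+2)(q+1)$. By Proposition 3.1 and symmetry, it suffices to prove for every $Q_0$ that $r_{pq}\ge(p+1)(q+2)$ when $p\le q$. Since $r_{pq}\ge\rk(Q_0)$, we may assume that $\rk(Q_0)$ is finite.

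Choose distinct $t_1,\dots,t_{q+2}$ with $f_i=Q_0(\cdot,t_i)\ne0$. For each $i$, the span defining $r_{pq}$ contains the $(p+1)$-dimensional space of functions
$$ G(s)f_i(s)(y_1+t_iy_2)^q,\qquad\deg G\le p. $$
Up to a factor, the $q+2$ powers $(y_1+t_iy_2)^q$ satisfy exactly one linear relation, and none of its coefficients is zero. If the sum of these spaces is not direct, there are therefore nonzero polynomials $G_i$ of degree at most $p$ with
$$ G_1f_1=\dots=G_{q+2}f_{q+2}. $$

We choose the $t_i$ to exclude this. If some quotient $Q_0(\cdot,t_1)/Q_0(\cdot,t_2)$ is not rational, we are done. Otherwise, after dividing by a function of $s$, we may assume that the $Q_0(\cdot,t)$ are polynomials with no common zero. They are not all constant, because $\rk(Q_0)\ge2$. For generic $t_i$ the $f_i$ are then nonconstant and pairwise coprime. Hence $f_2\cdots f_{q+2}$ divides $G_1$, which is impossible because $q+1>p$.
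\end{proof}

Part (b) follows. For $n=3$ the right side of (4) is $N(3,d)+1$, and (2) applies. For $n\ge4$, alternative (B) gives at least $N(n,d)+N(n-2,d+1)$. The model gives at least $\rho(n,d,2)$, which is the other value in (4).

For (c) we need two more facts. The first is a local form of the fundamental theorem of projective geometry.

\begin{proposition}
Let $U$ be a space of holomorphic functions on a convex domain, with $\dim U\ge3$. Assume that its restriction to every complex line has dimension at most two. Then there is a holomorphic $h$ such that each element of $U$ is $h$ times an affine function.
\end{proposition}

\begin{proof}
Let $U_p$ consist of the elements vanishing at $p$. For generic $p$ we have $U_p\ne U$, and some $f\in U_p$ has $df(p)\ne0$. For $g\in U_p$ put $\ell_g(x)=dg(p)(x-p)$. On each line through $p$ the elements of $U_p$ are proportional, so $\ell_fg=\ell_gf$. Taking $g$ independent of $f$ shows that $\ell_f$ divides $f$. Thus $g=\ell_gh_p$ for all $g\in U_p$, where $h_p$ is holomorphic and $h_p(p)=1$.

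Take another generic point $p'$, with $f(p')\ne0$. Then $U=U_p+U_{p'}$. A nonzero element of $U_p\cap U_{p'}$ equals $\ell h_p=\ell'h_{p'}$, with $\ell,\ell'$ affine and $\ell'(p')=0$. Neither $h_p$ nor $h_{p'}$ vanishes at $p'$. Hence $\ell$ and $\ell'$ define the same hyperplane, and $h_{p'}$ is a constant multiple of $h_p$.
\end{proof}

\begin{proposition}
If $\kappa\ge3$, $d\ge2$ and $n\ge3\kappa d$, then
$$ \rho(n,d,\kappa)\le N(n,d)+N(n-2,d)+N(n-3,d)+\rho(n-5,d,\kappa-3). \eqno(13) $$
\end{proposition}

\begin{proof}
We have $\delta_1(n,d)=N(n,d)$, $\gamma_j(2)=1$ and $\gamma_j(3)=N(3,j)$. It follows that
$$ \delta_2(n,d)=N(n-2,d)+\delta_2(n,d-2),\qquad\delta_3(n,d)\le N(n-4,d)+3\delta_3(n,d-2). $$
It also follows, using $N(3,j)\le N(3,2j)$, that $\delta_2(n,e)$ and $\delta_3(n,e)$ are at most $N(n-1,e)$. Since $n\ge9d$,
$$ \frac{N(n-3,d-1)}{N(n-1,d-2)}=\frac{(n-2)(n-3)}{(d-1)(n+d-4)}\ge4. $$
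As $N(n-4,d)+N(n-3,d-1)=N(n-3,d)$, the sum $\delta_1+\delta_2+\delta_3$ is at most the sum of the first three terms on the right of (13).

It remains to show that $\delta_{k+3}(n,e)\le\delta_k(n-5,e)$ for $1\le k\le\kappa-3$ and $0\le e\le d$. We use induction on $e$. For $e=0$ both sides equal $1$. Exactly $3k+3$ of the determinants in $k+3$ vectors involve one of the last three vectors. Hence $\gamma_j(k+3)\le\gamma_j(k)+(3k+3)\gamma_{j-1}(k+3)$, and so
$$ \delta_{k+3}(n,e)\le\delta_k(n-6,e)+(3k+3)\,\delta_{k+3}(n,e-2). $$
Put $\nu=n-2k-4\ge n-2\kappa$. For $0\le i\le d-2$,
$$ \frac{N(\nu,i+1)}{N(\nu,i)}=\frac{\nu+i}{i+1}\ge\frac{\nu}{d-1}\ge3\kappa. $$
Thus $(3k+3)\delta_{k+3}(n,e-2)\le\delta_{k+3}(n,e-1)$, which is at most $\delta_k(n-5,e-1)$ by induction. Finally $\delta_k(n-6,e)+\delta_k(n-5,e-1)=\delta_k(n-5,e)$.
\end{proof}

We now prove the lower bound in (c) for all pairs, by induction on $\kappa$. If $d=1$ or $\kappa\le1$, it is (2). Assume $d\ge2$ and $\kappa\ge2$. Because
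$$ N(n,d+1)=N(n-2k,d+1)+\sum_{i<2k}N(n-i,d), $$
alternative (B) gives
$$ \rk(QP^d)\ge\frac12N(n,d+1)=\frac{n+d}{2(d+1)}N(n,d)\ge\kappa N(n,d)\ge\rho(n,d,\kappa). $$
The last inequality holds by Proposition 3.1. We may therefore work with the model (12), and by Proposition 3.3 we may assume $\kappa\ge3$.

Suppose first that $Q_0$ has rank at most two whenever $x$ is restricted to a line, and also whenever $\eta$ is. By Proposition 3.4, $Q_0$ is a product $h(x)h'(\eta)$ times a nondegenerate bilinear form in $x$ and $\eta$. After a linear change, Proposition 3.1 shows that (12) has rank $\rho(n,d,\kappa)$.

Otherwise, by symmetry, there are collinear points $x^1,x^2,x^3$ and points $\eta^1,\eta^2,\eta^3$ with $\det(Q_0(x^i,\eta^j))\ne0$ and $Q_0(x^1,\eta^1)\ne0$. Put $a_i=(x^i,0,0)$ and $b_j=(0,\eta^j,0)$. Apply Proposition 2.2 at $(a_1,b_1)$. We gain $N(n,d)$ and obtain a pair with $\rk(P')\ge n-2$.

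Write $x^3=(1-c)x^1+cx^2$, where $c\ne0$. On $Y'=\{x^1\cdot\xi=0\}$ we have $P'(a_3,\cdot)=cP'(a_2,\cdot)$. We may thus apply Proposition 2.2 again, with $k=2$, at $a_2,a_3,b_2,b_3$. We gain $N(n-2,d)+N(n-3,d)$ and obtain a pair with $\rk(P'')\ge n-5$. Its domain still contains all the points $(x,0,0)$ and $(0,\eta,0)$, so $\rk(Q'')\ge\kappa-3$. The induction hypothesis applies, and $\rho$ increases with $n$. Hence the rank of (12) is at least the right side of (13). This completes the proof of Theorem 1.2.

\section{Proof of Theorem 1.3}

Theorem 1.1 reduces the problem to finding the least possible rank of $Q$. We start with the construction, which is modeled on McCullough's ideals of large projective dimension [M].

Let $n\ge3$, $p=\lceil n^{1/3}\rceil$ and $k=\lceil n/p\rceil-1$. Call the first $p$ coordinates $x_1,\dots,x_p$. Arrange the others in a $k\times p$ array $(y_{ij})$, filling any unused positions with zero. Let $g=x_1^2$, and let $f$ be the map with components
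$$ x_jx_l\quad(j<l),\qquad x_j^2-x_1^2\quad(j\ge2),\qquad h_i=\sum_jx_jy_{ij}\quad(1\le i\le k). $$
Modulo the span of the components of $f\otimes z$, we have
$$ x_jg\equiv0\quad(j\ge2),\qquad x_1g\equiv x_1x_2^2\equiv0,\qquad y_{ij}g\equiv y_{ij}x_j^2\equiv x_jh_i\equiv0. $$
Thus $gz=M(f\otimes z)$ for a constant matrix $M$. Choose $\epsilon>0$ with $I-\epsilon M^*M$ positive definite, and put $Q=\|f\|^2-\epsilon|g|^2$. Then $Q\|z\|^2$ is a squared norm, and hence so is $Q\|z\|^{2d}$. The polynomial $Q$ is not a squared norm, because $g$ and the components of $f$ are linearly independent. Finally,
$$ \rk(Q)=\binom{p+1}2+k\le\frac32n^{2/3}+O(n^{1/3}). $$
The upper bound in (5) follows from $\rk(Q\|z\|^{2d})\le\rk(Q)N(n,d)$.

The next result shows that no construction does asymptotically better.

\begin{proposition}
Let $Q$ be a polynomial of rank $\kappa$ on $\C^n$. If $Q\|z\|^{2d}$ is a squared norm and $Q$ is not, then
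$$ n\le(2\kappa/3)^{3/2}+C_d\,\kappa^{4/3}, $$
where $C_d$ depends only on $d$.
\end{proposition}

\begin{proof}
Write $Q=\sum\epsilon_j|f_j|^2$, where $\epsilon_j=\pm1$ and the $f_j$ are independent. Put $\phi=(f_1,\dots,f_\kappa)$. Let $Z\subset\C^\kappa\otimes S^d\C^n$ be the span of the vectors $\phi(z)\otimes z^d$, where $S^d$ denotes the symmetric power. Give this tensor product the Hermitian form induced by $\sum\epsilon_j|\lambda_j|^2$ and the Euclidean form. If $Q\|z\|^{2d}=\|q(z)\|^2$, polarization shows that the value of the form at $\sum t_l\phi(z_l)\otimes z_l^d$ is $\|\sum t_lq(z_l)\|^2$. The form is therefore non-negative on $Z$. Some $\epsilon_j$ is negative, so
$$ Z\cap(\lambda\otimes S^d\C^n)=0 \eqno(14) $$
for all $\lambda$ in the nonempty open set where $\sum\epsilon_j|\lambda_j|^2<0$. We will write one such $\lambda$ economically in terms of values of $\phi$.

We first make a general observation. Let $\psi$ be a polynomial map from an affine space to a vector space spanned by its image. Let ${\mathcal T}_z\psi$ be the span of $\psi(z)$ and the range of $d\psi(z)$, and let $c$ be the maximum dimension of these spaces. Then some affine subspace $H$ spanned by $c$ points has the property that $\psi(H)$ spans the target. For $c=0$ take $H$ empty. Otherwise choose $z_0$ where the maximum is attained and $\psi(z_0)\ne0$. Choose $H$ through $z_0$, of dimension $c-1$, so that the map $(t,z)\mapsto t\psi(z)$ still has rank $c$ at $(1,z_0)$ after restriction to $\C\times H$. By the rank theorem the map and its restriction have the same local image. A linear functional vanishing on $\psi(H)$ thus vanishes on all values of $\psi$.

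Now choose points $z_1,z_2,\dots$ successively, each time making
$$ E_i={\mathcal T}_{z_1}\phi+\dots+{\mathcal T}_{z_i}\phi $$
as large as possible. The increments $c_i=\dim E_i-\dim E_{i-1}$ are nonincreasing and add up to $\kappa$. Put $i_0=\lceil\kappa^{1/3}\rceil$, $i_1=\lceil\kappa^{2/3}\rceil$, $E=E_{i_0}$ and $e=\dim E$. For every $z$,
$$ \dim({\mathcal T}_z\phi+E)/E\le c_{i_0+1}\le\kappa/i_0. \eqno(15) $$
Let $s$ be the minimum of $l+c_{l+1}$ over $l\ge i_0$, attained at $l=i$. Then $c_{l+1}\ge s-l$ for $l\ge i_0$. Summing gives $\kappa-e\ge\binom{s-i_0+1}2$, and hence
$$ i\le s\le i_0+\sqrt{2(\kappa-e)}. \eqno(16) $$

Apply the observation to $\phi$ modulo $E_i$. We get an affine subspace $H$, spanned by $c_{i+1}$ points, such that $\phi(H)$ spans $\C^\kappa/E_i$. Repeat the successive choice for $\phi|_H$ modulo $E_i$, taking $i_1$ points $z'_l\in H$. The next increment is at most $\kappa/i_1$. The observation therefore gives an affine subspace $H'\subset H$, spanned by at most $\kappa/i_1$ points, such that
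$$ E_i+\sum_{l\le i_1}{\mathcal T}_{z'_l}(\phi|_H)+{\rm span}\,\phi(H')=\C^\kappa. $$
If $H$ is empty, we omit this step and the corresponding terms below.

Consider the polynomial map whose value is
$$ \sum_{l\le i}t_l\phi(z_l)+\sum_{l\le i_1}t'_l\phi(z'_l)+\mu, $$
where now $t_l,t'_l\in\C$, $z_l\in\C^n$, $z'_l\in H$ and $\mu\in{\rm span}\,\phi(H')$ all vary. We have just shown that it is a submersion at some point, so its image is dense. Hence some $\lambda$ satisfying (14) is a finite sum
$$ \lambda=\sum_lt_l\phi(p_l) $$
with two properties. All the $p_l$ lie in a linear subspace $L$ of dimension at most $s$. All but at most $i+i_1$ of them lie in a linear subspace $L'$ of dimension at most $\kappa/i_1$.

Define a linear map $B:\C^n\to\C^\kappa\otimes\C^n$ by
$$ B(v)=\sum_lt_l\,\big(d\phi(p_l)v\big)\otimes p_l. $$
Modulo $E\otimes L+\C^\kappa\otimes L'$, the points in $L'$ contribute nothing to its range. By (15), each of the other points contributes at most $\kappa/i_0$ dimensions. Using (16), we get
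$$ {\rm rank}\,B\le es+\frac{\kappa^2}{i_1}+\frac{(i+i_1)\kappa}{i_0}\le e\sqrt{2(\kappa-e)}+O(\kappa^{4/3}). \eqno(17) $$
The maximum of $e\sqrt{2(\kappa-e)}$ is $(2\kappa/3)^{3/2}$, attained at $e=2\kappa/3$.

It remains to bound the dimension $n'$ of $V=\ker B$. For $v\in V$, the coefficient of $\tau^d$ in
$$ \sum_lt_l\,\phi(p_l+\tau v)\otimes(p_l+\tau v)^d $$
belongs to $Z$. Sort its terms by the order of the derivative of $\phi$. The terms of order zero add up to $\lambda\otimes v^d$. Those of order one add up to $d\,B(v)v^{d-1}=0$. The rest lie in
$$ G=\C^\kappa\otimes\big(S^2L\cdot S^{d-2}(L+V)\big), $$
where $G=0$ if $d=1$. The powers $v^d$ span $S^dV$, so $\lambda\otimes S^dV\subset Z+G$. By (14),
$$ N(n',d)\le\dim G\le\kappa\binom{s+1}2N(n'+s,d-2). $$
If $d=1$, then $n'=0$. If $d\ge2$, then $s=O(\sqrt\kappa)$ gives $n'\le C_d\kappa$. Since $n=n'+{\rm rank}\,B$, the result follows from (17).
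\end{proof}

By Proposition 4.1, every $Q$ in the definition of $T(n,d)$ has rank at least an integer $\kappa_0=\frac32n^{2/3}-O(n^{5/9})$. Theorem 1.1 gives
$$ T(n,d)\ge\kappa_0N(n-2\kappa_0,d)=\kappa_0N(n,d)\big(1-O(n^{-1/3})\big). $$
This is the lower bound in (5), and Theorem 1.3 is proved.

\begin{remark}
Some restriction on $n$ is needed in Theorem 1.2(c), since (4) gives $m(4,d,2)<\rho(4,d,2)$ for $d\ge3$. We do not claim that the constant $3$ is optimal. Both examples for (4) are real-valued, but the multiplier $\sum_{j\le\kappa}z_j\overline z_{\kappa+j}$ of Proposition 3.1 is not. For $\kappa\ge3$ the minimum over real-valued $Q$ could therefore be larger than $m(n,d,\kappa)$.
\end{remark}

\section{Bibliography}

\medskip

[AL] Al Helal, A. and Lebl, J., Hermitian rank in ideal powers, arXiv:2503.05976.

\medskip

[A] Artin, E., \"Uber die Zerlegung definiter Funktionen in Quadrate, {\it Abh. Math. Sem. Univ. Hamburg} 5 (1927).

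\medskip

[DL] D'Angelo, J. and Lebl, J., Pfister's theorem fails in the Hermitian case, {\it Proc. Amer. Math. Soc.} 140 (2012), arXiv:1010.3215.

\medskip

[E] Ebenfelt, P., On the HJY gap conjecture in CR geometry vs. the SOS conjecture for polynomials, {\it Contemp. Math.} 681 (2017).

\medskip

[GN] Gao, Y. and Ng, S.-C., On the rank of Hermitian polynomials and the SOS conjecture, arXiv:2112.11655.

\medskip

[GH] Grundmeier, D. and Halfpap, J., An application of Macaulay's estimate to CR geometry, arXiv:1304.0237.

\medskip

[H] Huang, X., On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions, {\it J. Diff. Geometry} 51 (1999), 13--33.

\medskip

[M] McCullough, J., A family of ideals with few generators in low degree and large projective dimension, {\it Proc. Amer. Math. Soc.} 139 (2011).

\medskip

[Pf] Pfister, A., Zur Darstellung definiter Funktionen als Summe von Quadraten, {\it Invent. Math.} 4 (1967), 229--237.

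\medskip

[WYZ] Wang, Z., Yue, C. and Zhou, X., A proof of Ebenfelt's weak SOS conjecture, arXiv:2609.27665.

\medskip

[W] Weyl, H., The Classical Groups, Princeton University Press, 1939.

\medskip

[X] Xiao, M., A theorem on Hermitian rank and mapping problems, {\it Math. Res. Lett.} 30 (2023).

\medskip

[Z] Zak, F. L., Tangents and Secants of Algebraic Varieties, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{document}
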